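\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{On Makino's existence theorem for the spherically symmetric
Einstein-Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T. Makino's theorem that a time periodic linearized
oscillation of a relativistic gaseous star is, on any finite time interval,
the first approximation of smooth solutions with a physical vacuum boundary.
Differentiated once with respect to the square of the radius, the equation of
motion becomes a non-degenerate quasilinear wave equation on a round sphere,
coupled with an ordinary differential equation. The theorem then follows from
the classical local theory of symmetric hyperbolic systems. Neither the
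Nash-Moser theorem nor any weighted estimate is needed.
\end{abstract}

{\it Key Words and Phrases.} Einstein-Euler equations, Spherical symmetry,
Physical vacuum, Symmetric hyperbolic systems

{\it 2020 Mathematics Subject Classification Numbers.} 35L70, 35L80, 35Q75,
35R35, 83C05

\section{Introduction}

T. Makino \cite[Theorem 1]{M} constructed smooth spherically symmetric
solutions of the Einstein-Euler equations near an equilibrium of finite radius.
They exist on an arbitrarily prescribed interval $[0,T]$, and their relative
radial displacement is
$$y=\varepsilon Y_1+O(\varepsilon^2),$$
where $Y_1$ is a time periodic solution of the linearized equation. The
adiabatic exponent $\gamma\in(1,2)$ near the vacuum is supposed to be such that
$N=2\gamma/(\gamma-1)$ is an even integer.

The difficulty lies at the surface of the star. If $s$ is the distance from it,
the linearized operator behaves like $s\partial_s^2+\frac N2\partial_s$, which
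is the radial Laplacian of $\mathbb{R}^N$ with radius $2\sqrt s$. The nonlinear
terms contain $\partial_sy$, and in $\mathbb{R}^N$ this is a derivative of the
second order. So the usual iteration loses regularity, as is explained in
\cite[Section 1]{MFE}. For this reason \cite{M}, following \cite{MFE} and
\cite{MOJM}, uses the Nash-Moser theorem and tame estimates in weighted spaces.
The later unified treatment \cite{Mabs} and the extension \cite{MJDE} to large
$N$ do the same. Weighted energy methods are available for the non-relativistic
problem (\cite{CS}, \cite{JM}, \cite{LXZ}), including its time periodic
approximations (\cite{J}), and for fluids in Minkowski space (\cite{DIT}). We
know of no earlier proof of Makino's theorem which avoids the Nash-Moser
technique.

The aim of this article is to remove the loss by a change of unknowns. We use
$x=r^2/r_+^2$ as the coordinate, $r_+$ being the radius of the equilibrium, and
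we regard $p=\partial y/\partial x$ as the principal unknown. It satisfies a
quasilinear wave equation with smooth coefficients on a sphere in
$\mathbb{R}^7\times\mathbb{R}^{N+2}$, and the original equation becomes an
ordinary differential equation in $t$ for $y$. The center and the surface
correspond to ordinary points of this sphere, so no estimate special to the
problem remains to be proved.

Several ingredients are known. The interpretation as a radial Laplacian is
noted in \cite{MFE}. M. Takayama \cite{Tak} solved the linear degenerate
equation of a hanging string by lifting it to a disc. That a normal derivative
raises the exponent of the weight by one underlies the estimates of J. Jang and
N. Masmoudi \cite{JM}, and it is classical to make an equation quasilinear by
differentiating it. The identity at the surface in our condition (B) is the
counterpart of the cancellation found in \cite[Proposition 11]{M}. What we add
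is that these facts together turn the nonlinear problem itself into a standard
one.

No proposition of \cite{M} is used. Besides elementary facts on ordinary
differential equations, we quote only the local theory of symmetric hyperbolic
systems on a torus, which is stated in the Appendix.

\section{Equations of spherically symmetric motion}

We use units with $G=c=1$. The hypotheses of \cite{M} on the pressure
$P=P(\rho)$ are the following.\\

(A0)\quad {\bf On $\rho>0$ the function $P$ is analytic and positive, and
$0<dP/d\rho<1$.}\\

(A1)\quad {\bf $P=\rho^{\gamma}\Omega(\rho^{\gamma-1})$, where $\Omega$ is
analytic at $0$ and $\Omega(0)>0$.}\\

(A2)\quad {\bf $n:=1/(\gamma-1)$ is an integer greater than $1$.}\\

Put $N=2n\gamma=2n+2$ and $\tau=\rho^{1/n}$. Then
\begin{equation}
\rho=\tau^n,\qquad \frac P\rho=\tau\Omega(\tau),\qquad
u:=\int_0^P\frac{dP}{\rho+P}
=\int_0^\tau\frac{(n+1)\Omega(s)+s\Omega'(s)}{1+s\Omega(s)}\,ds
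\label{eos}
\end{equation}
are analytic functions of $\tau\geq0$, and $du/d\tau>0$, the point $\tau=0$
included. Hence $\tau,\rho,P$ are analytic functions of $u$, also at $u=0$.

Let $R$ be the area radius and $V$ its rate of change in the proper time of the
fluid. With the mass $m$ as the space variable, the Einstein-Euler equations in
the form of Misner and Sharp \cite{MS} are the system $(E_c)$ of \cite{M}:
\begin{subequations}\label{Ec}
\begin{align}
e^{-F}\partial_tR&=(1+P/\rho)V,\\
e^{-F}\partial_tV&=4\pi R^2PV\partial_mV-\frac m{R^2}-4\pi RP
-\Big(1+V^2-\frac{2m}R\Big)\frac{4\pi R^2\partial_mP}{1+P/\rho}.
\end{align}
\end{subequations}
Here $\rho=(4\pi R^2\partial_mR)^{-1}$ and $e^F=\sqrt\kappa\,e^{-u}$. The
constant $\kappa$ is fixed in the next section.

\section{Equilibria}

An equilibrium $R=r$, $V=0$ is a solution of the Tolman-Oppenheimer-Volkoff
equations
\begin{equation}
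\frac{dm}{dr}=4\pi r^2\rho,\qquad
\frac{du}{dr}=-\frac{m+4\pi r^3P}{r^2(1-2m/r)},\qquad m(0)=0,\quad u(0)>0.
\label{TOV}
\end{equation}
It is called {\it short} if its maximal interval of existence $(0,r_+)$ in the
region $\rho>0$, $2m/r<1$ is bounded. We fix a short equilibrium, denote its
quantities by $\bar\rho,\bar\tau$, and choose the unit of length so that
$r_+=1$. Throughout we write
$$x=r^2,\qquad D=\frac{\partial}{\partial x},\qquad \sigma=x(1-x),\qquad
\mu=\frac m{r^3}.$$

\begin{Proposition}\label{Peq}
We have $\kappa:=1-2m(1)>0$. The functions $\mu$ and $h:=\bar\tau/(1-x)$ are
positive and analytic on $0\leq x\leq1$.
\end{Proposition}

Proof. Near the center (\ref{TOV}) means
$$\mu(x)=4\pi\int_0^1s^2\rho(u(s^2x))\,ds,\qquad
u(x)=u(0)-\frac12\int_0^x\frac{\mu+4\pi P}{1-2x'\mu}\,dx'.$$
This is a fixed point equation for $u$. For small $\delta$ it is a contraction
on a small ball around the constant $u(0)$, both in $C([0,\delta])$ and among
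the bounded holomorphic functions on $|x|<\delta$. So $u$ and $\mu$ are analytic
at $x=0$, and by (\ref{TOV}) on $0\leq x<1$.

Since $u$ decreases, $\rho$ is bounded. Thus $m$ is Lipschitz continuous up to
$r=1$, with $m(1)>0$ and $\kappa\geq0$. If $\kappa=0$, then
$0<1-2m/r\leq\mbox{Const.}(1-r)$, and (\ref{TOV}) gives $u\to-\infty$, which is
absurd. So $\kappa>0$, and the maximality of the interval forces $u(1)=0$. By
(\ref{eos}) the right-hand sides of (\ref{TOV}) are analytic in $(r,m,u)$ near
$(1,m(1),0)$. Hence the solution is analytic at $r=1$, where
$du/dr=-m(1)/\kappa<0$. Therefore $\bar\tau$ has a simple zero there.
$\square$

\section{A single equation for perturbations}

Let $r=r(m)$ be given by the equilibrium, and put $R=r(1+y)$, $V=rv$. Then
\begin{equation}
\rho=\bar\rho\,\theta,\qquad \tau=(1-x)h\,\theta^{1/n},\qquad
\theta:=\frac1{(1+y)^2(1+y+2xDy)}.
\label{theta}
\end{equation}
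Since $2\pi r\bar\rho\,\partial_m=D$ and $DP=(\rho+P)Du$, the system (\ref{Ec})
becomes
\begin{subequations}\label{pert}
\begin{align}
\partial_ty&=Jv,\qquad J:=e^F(1+P/\rho),\label{perta}\\
e^{-F}\partial_tv&=(1+y)^2\theta\frac P\rho v(v+2xDv)-\frac\mu{(1+y)^2}
-4\pi(1+y)P\nonumber\\
&\quad-2\Big(1+xv^2-\frac{2x\mu}{1+y}\Big)(1+y)^2\theta Du.\label{pertb}
\end{align}
\end{subequations}
These are the equations (4.3) and (4.6) of \cite{M}, which we have to solve.

We shall eliminate $v$ and obtain an equation of the form
\begin{equation}
\partial_t^2y=\sigma\big(A\,D^2y+C\,D\partial_ty\big)+B.
\label{single}
\end{equation}
Here $A,B,C$ are functions of four variables $(x,y,\dot y,p)$, evaluated at
$\dot y=\partial_ty$, $p=Dy$. Subscripts $x,y,\dot y,p$ denote partial
derivatives in these variables, whereas $D$ is the total derivative. All that
the existence proof needs is the following condition.\\

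(B)\quad {\bf $A,B,C$ are smooth on $[0,1]\times\mathcal O$, where $\mathcal O$
is a convex open neighborhood of $0\in\mathbb{R}^3$. Moreover $A>0$,
$B(x,0,0,0)=0$, and}
\begin{equation}
B_p=\frac52A\quad\mbox{on }\{0\}\times\mathcal O,\qquad
B_p=-\frac N2A\quad\mbox{on }\{1\}\times\mathcal O.
\label{key}
\end{equation}

\begin{Proposition}\label{Pstr}
Through $v=\partial_ty/J$, the system (\ref{pert}) is equivalent to an equation
(\ref{single}) whose coefficients are analytic and satisfy (B).
\end{Proposition}

Proof. Regard $\theta,\tau,J$ and $v=\dot y/J$ as functions of $(x,y,\dot y,p)$.
Since $P/\rho=(1-x)h\theta^{1/n}\Omega(\tau)$ and $1+1/n=\gamma$, we can write
(\ref{pertb}) as
$$J\partial_tv=I+\sigma K\,Dv-E\,\theta D\tau$$
with the analytic functions
\begin{align*}
I&=Je^F\Big((1+y)^2\theta\frac P\rho v^2-\frac\mu{(1+y)^2}-4\pi(1+y)P\Big),\\
K&=2Je^F(1+y)^2\theta^\gamma h\,\Omega(\tau)\,v,\\
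E&=2Je^F\Big(1+xv^2-\frac{2x\mu}{1+y}\Big)(1+y)^2\frac{du}{d\tau}.
\end{align*}
At $x=0$ the function $\theta$ does not depend on $p$, and at $x=1$ we have
$\tau=P/\rho=0$. Consequently
\begin{equation}
\tau,\ J,\ J_y,\ v,\ I,\ E\quad\mbox{do not depend on $p$ when $x=0$ or $x=1$.}
\label{inert}
\end{equation}
In particular $J_p/\sigma$ is analytic. The chain rule gives
\begin{align*}
\partial_t^2y&=J\partial_tv+v(J_y\dot y+J_pD\partial_ty),\\
Dv&=v_x+pv_y+v_pD^2y+J^{-1}D\partial_ty,\\
-\theta D\tau&=\theta^\gamma\Big(-D\bar\tau+\frac{\bar\tau}n
\Big(\frac{2p}{1+y}+\frac{3p+2xD^2y}{1+y+2xp}\Big)\Big).
\end{align*}
Hence we get (\ref{single}) with
\begin{align*}
A&=\frac{2hE\theta^\gamma}{n(1+y+2xp)}+Kv_p,\qquad
C=\frac KJ+\frac{vJ_p}\sigma,\\
B&=I+v\dot yJ_y+\sigma K(v_x+pv_y)
+E\theta^\gamma\Big(-D\bar\tau+\frac{\bar\tau}n
\Big(\frac{2p}{1+y}+\frac{3p}{1+y+2xp}\Big)\Big).
\end{align*}
At $y=\dot y=p=0$ we have $K=0$ and $E>0$, so $A>0$ if $\mathcal O$ is a small
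ball. Also $B(x,0,0,0)=0$, because the equilibrium is a solution.

At both end points (\ref{inert}) shows that $v_p=0$ and that only the last term
of $B$ depends on $p$. At $x=0$ we have $\theta_p=0$ and $\bar\tau=h$, so that
$$B_p=\frac{5hE\theta^\gamma}{n(1+y)}=\frac52A.$$
At $x=1$ we have $\bar\tau=0$ and $-D\bar\tau=h$, so that
$$B_p=hE\,(\theta^\gamma)_p=-\frac{2\gamma hE\theta^\gamma}{1+y+2p}
=-n\gamma A=-\frac N2A.\qquad\square$$

\section{The linearized equation}

A superscript $o$ denotes the value at $y=\dot y=p=0$. Since $B$ is even and $C$
is odd in $\dot y$, the linearization of (\ref{single}) is
\begin{equation}
\partial_t^2y+\mathcal Ly=0,\qquad
-\mathcal L=\sigma A^oD^2+B_p^oD+B_y^o.
\label{lin}
\end{equation}
It is itself an equation (\ref{single}) satisfying (B), with
$\mathcal O=\mathbb{R}^3$. As in \cite{M}, let $\lambda>0$ be an eigenvalue of
$\mathcal L$ with an eigenfunction
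$\psi\in L^2((0,1);x^{3/2}(1-x)^{N/2-1}dx)$, let $\Theta_0$ be a constant, and
put
\begin{equation}
Y_1=\sin(\sqrt\lambda\,t+\Theta_0)\psi(x),\qquad V_1=\partial_tY_1/J^o.
\label{Y1}
\end{equation}

\begin{Proposition}\label{Peig}
The function $\psi$ is analytic on $[0,1]$.
\end{Proposition}

Proof. Both end points are regular singular points of
$\mathcal L\psi=\lambda\psi$. By (\ref{key}) the exponents are $0,-3/2$ at $x=0$
and $0,1-N/2$ at $x=1$. So a solution which is not analytic at the end point is
asymptotic to a non-zero multiple of $x^{-3/2}$, respectively of
$(1-x)^{1-N/2}$ (\cite[Chapter 4]{CL}). Neither is square integrable for the
given weight, since $N\geq4$. $\square$\\

{\bf Remark.} The variable called $x$ in \cite{M} is
$\tilde x=\sin^2(\pi\xi/2\xi_+)$, where, along the equilibrium,
$$\xi=\int_0^r\Big((1-2m/r)\frac{dP}{d\rho}\Big)^{-1/2}e^{-F}dr,\qquad
\xi_+=\xi|_{r=1}.$$
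By Proposition \ref{Peq}, $\sqrt\sigma\,D\xi$ is positive and analytic on
$[0,1]$. So $\xi/\sqrt x$ and $\tilde x/x$ are positive and analytic at $x=0$,
and $(\xi_+-\xi)/\sqrt{1-x}$ and $(1-\tilde x)/(1-x)$ are positive and analytic
at $x=1$. Thus $x\mapsto\tilde x$ is an analytic diffeomorphism of $[0,1]$. The
above $L^2$ space and the statements of our theorems are therefore the same in
either variable.

\section{Rewriting of the equation (\ref{single}) on a sphere}

In this section and the next, (\ref{single}) is any equation satisfying (B).
Solutions are understood to be smooth, with $(y,\dot y,p)$ in $\mathcal O$. Put
$$\Lambda=\sigma D^2+\Big(\frac72(1-x)-\frac{N+2}2x\Big)D.$$
We introduce one more variable $\dot p$, the operator
$\mathcal Df=f_x+pf_y+\dot pf_{\dot y}$, and the functions
\begin{align*}
g_0&=\dot p\,\mathcal D(\sigma C)+\mathcal DB,\\
g_1&=\mathcal DA+\dot p\,C_p
+\frac1\sigma\Big(B_p-\Big(\frac52(1-x)-\frac N2x\Big)A\Big).
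\end{align*}
Both are smooth functions of $(x,y,\dot y,p,\dot p)$ up to $x=0$ and $x=1$. For
$g_1$ this is exactly what (\ref{key}) says.

Now let $y$ and $p$ be independent unknowns, with $\dot y=\partial_ty$ and
$\dot p=\partial_tp$, and consider
\begin{subequations}\label{sys}
\begin{align}
\partial_t^2y&=A\,\sigma Dp+\sigma C\dot p+B,\label{sysa}\\
\partial_t^2p&=A\,\Lambda p+C\,\sigma D\dot p+A_p\,\sigma(Dp)^2
+g_1\,\sigma Dp+g_0.\label{sysb}
\end{align}
\end{subequations}

\begin{Proposition}\label{Pdiff}
If $y$ solves (\ref{single}), then $(y,Dy)$ solves (\ref{sys}). Conversely, if
$(y,p)$ solves (\ref{sys}) and $p=Dy$, $\partial_tp=D\partial_ty$ at $t=0$, then
$p=Dy$ for all $t$, and $y$ solves (\ref{single}).
\end{Proposition}

Proof. Let $\Phi(x,y,\dot y,p,\dot p,Dp)$ be the right-hand side of
(\ref{sysa}), and put $e=Dy-p$. For arbitrary $y$ and $p$ the chain rule gives
\begin{align*}
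D\Phi&=\sigma AD^2p+\big((1-2x)A+B_p\big)Dp+C\sigma D\dot p+A_p\sigma(Dp)^2\\
&\quad+(\mathcal DA+\dot p\,C_p)\sigma Dp+g_0+\Phi_ye+\Phi_{\dot y}\partial_te\\
&=\big(\mbox{the right-hand side of (\ref{sysb})}\big)
+\Phi_ye+\Phi_{\dot y}\partial_te.
\end{align*}
With $e=0$ this proves the first assertion. For a solution of (\ref{sys}) it
gives $\partial_t^2e=\Phi_ye+\Phi_{\dot y}\partial_te$. For each $x$ this is a
linear ordinary differential equation with zero initial data, so $e=0$.
$\square$\\

Consider the sphere
$$S=\{z=(z',z'')\in\mathbb{R}^7\times\mathbb{R}^{N+2}\ |\ |z|=2\},
\qquad x=|z'|^2/4.$$
The level sets of $x:S\to[0,1]$ are the orbits of $\Gamma=O(7)\times O(N+2)$.
Writing $z=(2\sqrt x\,\omega',2\sqrt{1-x}\,\omega'')$ with unit vectors
$\omega',\omega''$, we find that the metric of $S$ is
$$\sigma^{-1}dx^2+4x|d\omega'|^2+4(1-x)|d\omega''|^2.$$
Its volume density is proportional to $x^{5/2}(1-x)^{N/2}$. Hence the gradient
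and the Laplacian of $S$ act on functions of $x$ by
$$\nabla f\cdot\nabla g=\sigma\,Df\,Dg,\qquad \Delta f=\Lambda f.$$

A smooth $\Gamma$-invariant function on $S$ is a smooth function of
$x\in[0,1]$, jointly with any parameters on which it depends smoothly
(cf.\ \cite{W}). Indeed, near $x=0$ it is a smooth even function $f(s)$ of
$s=\pm\sqrt x$. Then
$Df=f'(s)/2s=\frac12\int_0^1f''(\vartheta s)d\vartheta$ is again smooth and
even, and we can repeat. The end $x=1$ is treated in the same way.

Therefore the solutions of (\ref{sys}) on $[0,1]$ are precisely the
$\Gamma$-invariant solutions on $S$ of
\begin{subequations}\label{wave}
\begin{align}
\partial_t^2y&=A\,\nabla x\cdot\nabla p+\sigma C\dot p+B,\\
\partial_t^2p&=A\,\Delta p+C\,\nabla x\cdot\nabla\dot p+A_p|\nabla p|^2
+g_1\nabla x\cdot\nabla p+g_0.
\end{align}
\end{subequations}
The coefficients are smooth functions of $z,y,\dot y,p,\dot p$, with $A>0$, and
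no space derivative of $y$ occurs. Thus the degeneracy has disappeared.

\section{Framework to apply the theory of symmetric hyperbolic systems}

We use the classical theory in the following form. The passage from the
textbook statement is given in the Appendix.

\begin{Lemma}\label{Lsh}
Let $M$ be $S$ or $S\times(\mathbb{R}/2\pi\mathbb{Z})$, and let $Z_j$ be finitely
many smooth vector fields on $M$. Consider
\begin{equation}
a_0(z,U)\partial_tU=\sum_{j\geq1}a_j(z,U)Z_jU+f(z,U),
\label{sh}
\end{equation}
with coefficients smooth in $z\in M$ and in $U$ in a convex open neighborhood of
$0$. Suppose that all $a_j$, $j\geq0$, are symmetric, that $a_0$ is positive
definite, and that $f(z,0)=0$. Then a smooth solution is determined by its
initial value. Given $T>0$ and an integer $k>(\dim M+3)/2$, every smooth initial
value with sufficiently small $C^k$ norm yields a solution in
$C^\infty([0,T]\times M)$.
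\end{Lemma}

Let $Z_j$, $1\leq j\leq N+9$, be the orthogonal projection of
$\partial/\partial z_j$ onto the tangent spaces of $S$. Then $\nabla=(Z_j)_j$
and $\Delta=\sum Z_j^2$. For $U=(y,\dot y,p,\dot p,W)$ with
$W\in\mathbb{R}^{N+9}$, consider
\begin{equation}
\begin{aligned}
\partial_ty&=\dot y,\qquad \partial_tp=\dot p,\qquad
\partial_t\dot y=A\,\nabla x\cdot W+\sigma C\dot p+B,\\
\frac1A\partial_t\dot p&=\sum_jZ_jW_j+\frac CA\sum_j(Z_jx)Z_j\dot p
+\frac1A\big(A_p|W|^2+g_1\nabla x\cdot W+g_0\big),\\
\partial_tW_j&=Z_j\dot p.
\end{aligned}
\label{first}
\end{equation}
This system satisfies the hypotheses of Lemma \ref{Lsh}. The matrix $a_0$ is
diagonal and positive. The only non-zero entries of $a_j$ off the diagonal are
the $1$'s at the places $(\dot p,W_j)$ and $(W_j,\dot p)$. Finally $f(z,0)=0$,
since $B$ and $B_x$ vanish at $U=0$.

Moreover (\ref{first}) implies $\partial_t(W-\nabla p)=0$. So the solutions of
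(\ref{wave}) are the same as the solutions of (\ref{first}) with $W=\nabla p$ at
$t=0$.

\begin{Proposition}\label{Pex}
Assume (B), let $T>0$, and put $k=N/2+6$. Consider (\ref{single}) on
$[0,T]\times[0,1]$ with smooth data $y=y_0$, $\partial_ty=y_1$ at $t=0$.

(i) There is at most one solution.

(ii) There is a solution if $\|y_0\|_{C^{k+2}}+\|y_1\|_{C^{k+1}}$ is sufficiently
small.

(iii) If $y_0,y_1$ are smooth functions of $(x,\varepsilon)$ which vanish at
$\varepsilon=0$, then there is $\varepsilon_0>0$ such that the solution exists
for $|\varepsilon|\leq\varepsilon_0$ and is a smooth function of
$(t,x,\varepsilon)\in[0,T]\times[0,1]\times[-\varepsilon_0,\varepsilon_0]$.
\end{Proposition}

Proof. (i) By Section 6, a solution gives a solution of (\ref{first}) with the
initial value
$$U_0=(y_0,\ y_1,\ Dy_0,\ Dy_1,\ (D^2y_0)\nabla x).$$
It is unique by Lemma \ref{Lsh}.

(ii) Since $U_0$ is small in $C^k(S)$ and $\dim S=N+8$, Lemma \ref{Lsh} gives a
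solution of (\ref{first}), hence of (\ref{wave}). The group $\Gamma$ preserves
the metric, the function $x$ and the initial data of (\ref{wave}). By uniqueness
$y$ and $p$ are $\Gamma$-invariant. So they solve (\ref{sys}), and Proposition
\ref{Pdiff} applies.

(iii) We treat the parameter as a space variable. Put
$\varepsilon=2\varepsilon_0\sin\varphi$, and regard (\ref{first}) as a system on
$S\times(\mathbb{R}/2\pi\mathbb{Z})$ which contains no derivative in $\varphi$.
On this manifold $\|U_0\|_{C^{k+1}}=O(\varepsilon_0)$. So, for small
$\varepsilon_0$, Lemma \ref{Lsh} gives a solution which is smooth in
$(t,z,\varphi)$. For each $\varphi$ it yields the solution of (\ref{single}), as
in (ii). It remains to substitute
$\varphi=\arcsin(\varepsilon/2\varepsilon_0)$, which is smooth for
$|\varepsilon|\leq\varepsilon_0$. $\square$

\section{Main conclusion}

We can now prove the theorem of Makino.

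\begin{Theorem}
Assume (A0), (A1), (A2). Fix a short equilibrium, and let $Y_1,V_1$ be as in
(\ref{Y1}). For every $T>0$ there is $\varepsilon_0(T)>0$ such that, for
$|\varepsilon|\leq\varepsilon_0(T)$, the system (\ref{pert}) has a solution
\begin{equation}
(y,v)=\varepsilon\big((Y_1,V_1)+\vec w\big),\qquad
\vec w\in C^\infty([0,T]\times[0,1]),\qquad \vec w|_{t=0}=0.
\label{form}
\end{equation}
For every $\ell$ it satisfies
$$\sup_{i+j\leq\ell}\|\partial_t^i\partial_x^j\vec w\|_{L^\infty([0,T]\times[0,1])}
\leq C_\ell|\varepsilon|$$
with $C_\ell$ independent of $\varepsilon$. In particular $y,v$ are smooth in
$(t,r)\in[0,T]\times[0,r_+]$, and $y=\varepsilon Y_1+O(\varepsilon^2)$.
\end{Theorem}

The equation (7.10) of \cite{M} for $\vec w$ is the system (\ref{pert}) after the
substitution (\ref{form}) and division by $\varepsilon$. So this is the whole of
\cite[Theorem 1]{M}.\\

Proof. By Propositions \ref{Pstr} and \ref{Peig} we may apply Proposition
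\ref{Pex}(iii) to the data
$$y_0=\varepsilon Y_1(0,\cdot),\qquad
y_1=\varepsilon J(x,y_0,Dy_0)V_1(0,\cdot).$$
With $v=\partial_ty/J$ we obtain a solution $(y,v)$ of (\ref{pert}) which is
smooth in $(t,x,\varepsilon)$ and equals $\varepsilon(Y_1,V_1)$ at $t=0$. By
uniqueness it vanishes for $\varepsilon=0$.

Differentiating (\ref{single}) in $\varepsilon$, we see that
$\partial_\varepsilon y|_{\varepsilon=0}$ solves (\ref{lin}) with the same initial
data as $Y_1$. Proposition \ref{Pex}(i), applied to (\ref{lin}), gives
$\partial_\varepsilon y|_{\varepsilon=0}=Y_1$, and hence
$\partial_\varepsilon v|_{\varepsilon=0}=V_1$. By Taylor's formula (\ref{form})
holds with
$$\vec w=\varepsilon\int_0^1(1-s)\,
\big(\partial_\varepsilon^2(y,v)\big)(t,x,s\varepsilon)\,ds.$$
The integral vanishes at $t=0$ and is smooth on the compact set
$[0,T]\times[0,1]\times[-\varepsilon_0,\varepsilon_0]$. This gives all the
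estimates. $\square$\\

{\bf Remark.} By (\ref{theta}) the density is $(r_+-r)^{1/(\gamma-1)}$ times a
smooth positive function, so the surface is a physical vacuum boundary. The
proof also shows that the solution is smooth in $\varepsilon$, and it applies to
any smooth solution $Y_1$ of (\ref{lin}), periodic or not. The integrality in
(A2) is used for the smoothness of the coefficients and for the definition of
$S$, and we make no claim without it.

\section{Cauchy problems}

The second theorem of \cite{M} follows as well, with an explicit number of
derivatives.

\begin{Theorem}
Assume (A0), (A1), (A2), and fix a short equilibrium and $T>0$. If
$\psi_0,\psi_1\in C^\infty([0,1])$ are sufficiently small in $C^{N/2+8}$, then
(\ref{pert}) has a unique solution in $C^\infty([0,T]\times[0,1])$ with
$(y,v)=(\psi_0,\psi_1)$ at $t=0$.
\end{Theorem}

Proof. Apply Proposition \ref{Pex}(ii) to $y_0=\psi_0$,
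$y_1=J(x,\psi_0,D\psi_0)\psi_1$. Suppose that another smooth solution agrees
with this one up to a time $t_0<T$. Its $(y,\dot y,p)$ stays in $\mathcal O$ a
little longer, so by Proposition \ref{Pex}(i) the two agree beyond $t_0$. Hence
they agree on $[0,T]$. $\square$

\section*{Appendix}

The result which we quote is the following (\cite[Chapter 16, Sections 1 and
2]{Tay}; see also \cite{K}).\\

{\it Consider (\ref{sh}) on a torus $\mathbb{T}^d$ with
$Z_j=\partial/\partial z_j$. Suppose that the coefficients are smooth for all
$U$, that all $a_j$ are symmetric, and that $a_0$ is uniformly positive
definite. For every smooth initial value there is a smooth solution for a short
time, and it continues as a smooth solution as long as $\|U(t)\|_{C^1}$ stays
bounded.}\\

Let us derive Lemma \ref{Lsh} from it. Suppose $f(z,0)=0$ and $k>d/2+1$, and put
$\mathcal E=\sum_{|\alpha|\leq k}\int a_0\partial^\alpha U\cdot\partial^\alpha U$.
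As long as $\|U\|_{C^1}\leq1$, the Moser inequalities and the embedding
$H^k\subset C^1$ bound $\partial^\alpha(a_0^{-1}f)$ and
$[\partial^\alpha,a_0^{-1}a_j]\partial_jU$ in $L^2$ by
$\mbox{Const.}\|U\|_{H^k}$. So the usual energy inequality reads
$d\mathcal E/dt\leq\mbox{Const.}\,\mathcal E$. A solution which is initially small
enough in $H^k$ therefore remains as small as we please in $C^1$, and so remains
smooth, up to the time $T$.

Both manifolds $M$ of Lemma \ref{Lsh} embed as closed hypersurfaces of
$\mathbb{R}^d$, $d=\dim M+1$, the second one as the boundary of a tube around
$S$. Identify a neighborhood of $M$ with $M\times(-1,1)$. Extend the vector
fields, the coefficients and the initial value independently of the second
factor. Take a cut off function $0\leq\chi(z,U)\leq1$ with compact support in
the domain of the extended coefficients and equal to $1$ near
$\{z\in M,\ U=0\}$. Replace $a_0,a_j,f$ by
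$$\chi a_0+(1-\chi)\mathrm{Id},\qquad \chi a_j,\qquad \chi f,$$
and cut off the initial value away from $M$. In Cartesian coordinates this is a
problem of the above kind on a large torus. Since the $Z_j$ are tangent to $M$,
its small solutions restrict to solutions of (\ref{sh}) on $M$. This proves the
existence.

The difference $U'$ of two smooth solutions on $M$ satisfies a linear system
$a_0\partial_tU'=\sum a_jZ_jU'+bU'$, where the $a_j$ are evaluated along one of
them and $b$ is bounded. Integration by parts gives
$\frac d{dt}\int_Ma_0U'\cdot U'\leq\mbox{Const.}\int_Ma_0U'\cdot U'$, and this
proves the uniqueness.

\end{document}
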